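\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand\R{{\mathbb{R}}}
\newcommand\C{{\mathbb{C}}}
\renewcommand\P{{\mathbf{P}}}
\newcommand\E{{\mathbf{E}}}
\renewcommand\Im{\operatorname{Im}}
\renewcommand\Re{\operatorname{Re}}
\newcommand\tr{\operatorname{tr}}
\newcommand\eps{{\varepsilon}}
\newcommand\ii{\sqrt{-1}\,}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of the Four Moment theorem]{Random covariance matrices:\\
A short proof of the Four Moment theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the covariance matrix $\frac1n M^*M$ of a large rectangular matrix
$M$ with independent entries of mean zero and variance one. The Four Moment
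theorem of Tao and Vu says that the joint law of finitely many of its bulk
eigenvalues, at the scale of the mean spacing, is asymptotically determined by
four moments of the entries.

We give a short, self-contained proof of this theorem, including its three
moment variant. The only random matrix estimate needed is an upper bound on the
resolvent, which we prove directly. The argument uses no gap theorem, no
eigenvalue rigidity, and no local or global Marchenko--Pastur law.

The proof also lowers the number of bounded moments required from $10^4$ to any
$C_0>4$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model}

The aim of this paper is to give an elementary proof of the main theorem of Tao
and Vu \cite{TVcov}. We work with the same ensembles as they do.

\begin{definition}[Random covariance matrices]
Let $p=p(n)\le n$ be integers with $p/n\to y\in(0,1]$ as $n\to\infty$. A random
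complex $p\times n$ matrix $M=(\zeta_{ab})$, whose law may vary with $n$,
\emph{obeys condition} C1 \emph{with exponent} $C_0$ if its entries are
independent and
\[
\E\zeta_{ab}=0,\qquad \E|\zeta_{ab}|^2=1,\qquad \E|\zeta_{ab}|^{C_0}\le C
\]
for a constant $C$ independent of $a,b,n$. Its \emph{covariance matrix} is
$W:=\frac1nM^*M$, and $\lambda_1(W)\le\dots\le\lambda_p(W)$ denote the $p$
largest eigenvalues of $W$, listed with multiplicity.
\end{definition}

The entries need not be identically distributed. They may be real or discrete,
and their real and imaginary parts may be dependent.

\subsection{The Four Moment theorem}

\begin{definition}[Matching]
The \emph{mixed moments of order $r$} of a complex random variable $\zeta$ are
the numbers $\E(\Re\zeta)^u(\Im\zeta)^v$ with $u,v\ge0$ and $u+v=r$. Two random
variables \emph{match to order $q$} if their mixed moments of all orders
$r\le q$ agree.
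\end{definition}

\begin{theorem}[Four Moment theorem]\label{main}
Let $C_0>4$ and put $\tau:=\frac{C_0-4}{2C_0+2}$. Fix $0<\eps<1$ and $k\ge1$.
Let $M=(\zeta_{ab})$ and $M'=(\zeta'_{ab})$ be $p\times n$ matrices obeying
condition \textup{C1} with exponent $C_0$, with covariance matrices $W,W'$, and
let $G:\R^k\to\R$ be smooth. Suppose that one of the following holds, where
$c_0,c_1>0$ are fixed.
\begin{itemize}
\item[(i)] Each $\zeta_{ab}$ matches $\zeta'_{ab}$ to order $4$, one has
$|\nabla^jG|\le n^{c_0}$ on $\R^k$ for $0\le j\le5$, and $c_0\le\tau/60$.
\item[(ii)] Each $\zeta_{ab}$ matches $\zeta'_{ab}$ to order $3$, one has
$|\nabla^jG|\le n^{-jc_1}$ on $\R^k$ for $0\le j\le5$, and
$c_0\le\min(\tau,c_1)/30$.
\end{itemize}
Then for $n$ sufficiently large, uniformly in $G$ and in the indices
$\eps p\le i_1<\dots<i_k\le(1-\eps)p$,
\begin{equation}\label{goal}
\bigl|\E G(n\lambda_{i_1}(W),\dots,n\lambda_{i_k}(W))
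-\E G(n\lambda_{i_1}(W'),\dots,n\lambda_{i_k}(W'))\bigr|\le n^{-c_0}.
\end{equation}
\end{theorem}

Taking $C_0=10^4$ gives both parts of \cite[Theorem 5]{TVcov}. Note that $c_0$
does not depend on $\eps$ or $k$, and that in (ii) the exponent $C_0$ does not
have to grow as $c_1\to0$.

\subsection{Earlier proofs, and the present one}

Like its predecessors, our proof exchanges the entries of $M$ for those of $M'$
one at a time. This is Lindeberg's method, which was applied to random matrices
by Chatterjee \cite{Ch} and to individual eigenvalues by Tao and Vu \cite{TV}.
The obstacle is that the higher derivatives of $\lambda_i$ in an entry blow up
when a neighbouring eigenvalue comes close. In \cite{TV,TVcov}, and in Wang's
extension to the edge \cite{Wa}, this is overcome by a gap theorem, whose proof
rests on a local law and on the delocalization of eigenvectors.

Erd\H{o}s, Yau and Yin \cite{EYY} showed that the exchange is much easier for
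resolvents. Knowles and Yin \cite{KY} recovered individual eigenvalues from
resolvents, using rigidity and level repulsion. The closest work to ours, and
the simplest earlier route that we know, is that of Landon, Lopatto and Marcinek
\cite{LLM} on generalized Wigner matrices. They dispense with level repulsion by
replacing $\lambda_i$ with the integral of a cutoff function applied to a
smoothed eigenvalue counting function. We take this idea from them. Their
construction uses the Helffer--Sj\"ostrand formula, the strong local law, and
the rigidity theorem, which confines the integral to a short deterministic
interval. For covariance matrices the last two inputs are results of Pillai and
Yin \cite{PY}.

Two observations allow us to do without all of these inputs.

The first is that \emph{the integral need not be confined in advance}. We smooth
the counting function by taking the argument of the characteristic polynomial
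just above the real axis, and we integrate over an interval of macroscopic
length. An upper bound on the resolvent forces the derivatives of the integrand
to vanish outside a tiny neighbourhood of the $i$th eigenvalue. It does not
matter where that eigenvalue lies, nor whether the adjacent gaps are small or
large.

The second is that \emph{an upper bound on the resolvent is easier than a local
law}. To prove a local law one must decide which root of an approximate
quadratic equation is the right one, and study its stability. For an upper bound
it is enough that both roots are bounded.

The remaining ingredients are familiar, though we supply proofs. The same
smoothing of the counting function, with a similar estimate for its tails,
appears at mesoscopic scales in \cite[Section 2]{TVconc}. The use of Schur's
formula at short scales goes back to Erd\H{o}s, Schlein and Yau \cite{ESY}. The
descent through finitely many scales follows Cacciapuoti, Maltsev and Schlein
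\cite{CMS} and the notes \cite{BK}, and the dyadic decomposition in Lemma
\ref{gamma} is as in \cite[Section 8]{EYY}. Our truncation and our bound for
quadratic forms are of the kind used by Erd\H{o}s, Knowles, Yau and Yin
\cite{EKYY1,EKYY2} for sparse matrices and for Wigner matrices with $4+\eps$
moments. For universality of Wigner matrices under still weaker moment
hypotheses, see Aggarwal \cite{Ag}.

\subsection{Notation}

We assume throughout that $n$ is large in terms of all fixed data. We write
$U\ll V$, $V\gg U$ or $U=O(V)$ if $|U|\le CV$, where $C$ depends only on fixed
parameters. Such constants, and the rates in $o(1)$ terms, never depend on
indices, spectral parameters, the function $G$, or the choice of a matrix within
the class under discussion. An event holds \emph{with overwhelming probability}
if it fails with probability $O(n^{-A})$ for every fixed $A$, with the same
uniformity. Thus any $n^{O(1)}$ such events hold simultaneously with
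overwhelming probability. The letter $i$ is an index, and $\sqrt{-1}$ is the
imaginary unit. The symbol $\partial^r$ stands for any partial derivative of
order $r$ in the real and imaginary parts of the entries of a matrix.

\section{The main technical lemmas}\label{sec-main}

Fix $0<\delta\le1/4$; its value will be chosen in Section \ref{sec-proof}. Given
a $p_1\times p_2$ matrix $X$ and a complex number $z$ with $\Im z>0$, let
\[
H:=\begin{pmatrix}0&X\\X^*&0\end{pmatrix},\qquad R=R(z):=(H-z)^{-1}.
\]
We call the first $p_1$ indices of $H$ the set $I_1$, and the last $p_2$ the set
$I_2$. Put $N:=p_1+p_2$, let $\mu_1\le\dots\le\mu_N$ be the eigenvalues of $H$,
and let $u_1,\dots,u_N$ be corresponding orthonormal eigenvectors. The whole
argument is governed by the single quantity
\[
\Gamma(z)=\Gamma_X(z):=\max_a\sum_{j=1}^N\frac{|u_j(a)|^2}{|\mu_j-z|},
\]
which is the largest diagonal entry of $(R^*R)^{1/2}$.

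The following class contains the truncations of $M/\sqrt n$ and $M'/\sqrt n$, as
well as every matrix met while passing from one to the other.

\begin{definition}[Admissible matrices]
Fix $\rho>0$. A random $p_1\times p_2$ matrix $X=(x_{ab})$ with
$\rho n\le p_1,p_2\le n$ is \emph{admissible} if its entries are independent and
satisfy
\[
\E x_{ab}=0,\qquad |x_{ab}|\le n^{-\delta},\qquad \E|x_{ab}|^2\le1/n,
\]
and if $\E|x_{ab}|^2\ge(1-n^{-\delta})/n$ for all but at most one entry.
\end{definition}

A \emph{minor} of $X$ is a matrix obtained by deleting one row or one column.
Minors of an admissible matrix are admissible, with $\rho/2$ in place of $\rho$.

\begin{theorem}[Delocalization theorem]\label{deloc}
Fix $0<\kappa<1$, and let $X$ be admissible. For each $E\in[\kappa,1/\kappa]$ and
$\eta\ge n^{-1+\delta}$, one has $\Gamma_X(E+\ii\eta)\le\log^2n$ with
overwhelming probability.
\end{theorem}

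The name reflects the inequality $|u_j(a)|^2\le\eta\,\Gamma(\mu_j+\ii\eta)$.

Now let $X$ be a $p\times n$ matrix, with singular values $s_1\le\dots\le s_p$.
The eigenvalues of $H$ are the $\pm s_i$ together with $n-p$ zeroes, so
$\mu_{n+i}=s_i$. If $X=M/\sqrt n$, then $\lambda_i(W)=s_i^2$.

\begin{definition}[Good matrices]\label{good-def}
Put $\kappa:=\eps y/5$. A $p\times n$ matrix $X$ is \emph{good} if for every
$\eps p\le i\le(1-\eps)p$ one has
\[
\kappa\le s_i\le1/\kappa\qquad\text{and}\qquad
\Gamma_X(s_i+\ii n^{-1+\delta})\le2\log^2n.
\]
\end{definition}

\begin{proposition}[Admissible matrices are good]\label{good}
An admissible $p\times n$ matrix is good with overwhelming probability.
\end{proposition}

The last of the technical results is deterministic. It replaces the gap theorem.

\begin{proposition}[Smooth substitute for an eigenvalue]\label{smooth}
For each $\eps p\le i\le(1-\eps)p$ there is a smooth real-valued function
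$\Lambda_i$ on the space of complex $p\times n$ matrices with the following
properties, for $1\le r\le5$.
\begin{itemize}
\item[(i)] If $X$ is good, then $\Lambda_i(X)=ns_i(X)^2+O(n^{-\delta})$.
\item[(ii)] If $X$ is good, then $|\partial^r\Lambda_i(X)|\ll n^{5\delta r}$.
\item[(iii)] For every $X$, one has $|\partial^r\Lambda_i(X)|\ll n^{3r}$.
\end{itemize}
\end{proposition}

After collecting some tools in Section \ref{sec-tools}, we prove Theorem
\ref{deloc} and Proposition \ref{good} in Section \ref{sec-deloc}. Theorem
\ref{main} is deduced from Propositions \ref{good} and \ref{smooth} in Section
\ref{sec-proof}, and Proposition \ref{smooth} is proved in Section
\ref{sec-smooth}.

\section{Basic tools}\label{sec-tools}

\subsection{Tools from linear algebra}

\begin{lemma}[Properties of $\Gamma$]\label{gamma}
Let $\Im z,\Im z'>0$.
\begin{itemize}
\item[(i)] One has $|R_{ab}(z)|\le\Gamma(z)\le1/\Im z$ for all $a,b$, and
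$\sum_j|\mu_j-z|^{-1}\le N\Gamma(z)$.
\item[(ii)] One has $\Gamma(z')\le\bigl(1+|z-z'|/\Im z'\bigr)\Gamma(z)$.
\item[(iii)] For real $E$ and $0<\eta\le1$,
\[
\Gamma(E+\ii\eta)\le1+4\sum_t\max_a|R_{aa}(E+\ii t)|,
\]
where $t$ runs over those of $\eta,2\eta,4\eta,\dots$ that are at most $1$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from $R_{ab}=\sum_ju_j(a)\overline{u_j(b)}/(\mu_j-z)$, the
Cauchy--Schwarz inequality and orthonormality. For (ii), note that
$|\mu-z|\le(1+|z-z'|/\Im z')|\mu-z'|$ for all real $\mu$.

For (iii), put $d:=|\mu-E-\ii\eta|\ge\eta$. If $d<1$, then one of the values of
$t$ satisfies $t\le d<2t$, and for this value $t/((\mu-E)^2+t^2)\ge1/(4d)$. So in
all cases
\[
\frac1{|\mu-E-\ii\eta|}\le1+4\sum_t\Im\frac1{\mu-E-\ii t}.
\]
Now set $\mu=\mu_j$, multiply by $|u_j(a)|^2$, and sum over $j$.
\end{proof}

Write $R^{(a)}$ for the resolvent of $H$ with its $a$th row and column deleted.
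This is the resolvent attached to a minor of $X$, which we denote by $X^{(a)}$.

\begin{lemma}[Resolvent identities]\label{ident}
Let $\eta:=\Im z>0$. For every index $a$,
\begin{gather}
\frac1{R_{aa}}=-z-\sum_{b,b'\ne a}H_{ab}R^{(a)}_{bb'}\overline{H_{ab'}},
\label{schur}\\
\sum_b|R_{ab}|^2=\sum_b|R_{ba}|^2=\frac{\Im R_{aa}}\eta\le\frac{\Gamma(z)}\eta,
\label{ward}\\
\sum_{b\ne a}|R_{bb}-R^{(a)}_{bb}|\le\frac1\eta.\label{minor}
\end{gather}
\end{lemma}

\begin{proof}
Since $H_{aa}=0$, Schur's block inversion formula gives \eqref{schur}. It also
gives $R_{bb}-R^{(a)}_{bb}=R_{ba}R_{ab}/R_{aa}$ for $b\neq a$. The spectral
theorem gives \eqref{ward}. By \eqref{ward} and Cauchy--Schwarz, the sum in
\eqref{minor} is then at most $\Im R_{aa}/(\eta|R_{aa}|)\le1/\eta$.
\end{proof}

We will also use Weyl's inequality $|s_i(X)-s_i(Y)|\le\|X-Y\|_F$, where
$\|\cdot\|_F$ is the Frobenius norm.

\subsection{Tools from probability theory}

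\begin{lemma}[Bernstein's inequality]\label{bern}
Let $d_1,\dots,d_m$ be complex martingale differences for a filtration
$(\mathcal F_b)$, and let $B>0$ be deterministic. Suppose that $|d_b|\le B$ and
$\E(|d_b|^2\mid\mathcal F_{b-1})\le B^2/m$ for all $b$. Then
$|\sum_bd_b|\le B\log^2n$ with overwhelming probability.
\end{lemma}

\begin{proof}
Let $\omega\in\{\pm1,\pm\sqrt{-1}\}$ and $t_b:=\Re(\omega d_b)/B$. Since
$e^t\le1+t+t^2$ on $[-1,1]$, we have $\E(e^{t_b}\mid\mathcal F_{b-1})\le1+1/m$,
and so $\E\exp(\sum_bt_b)\le e$. By Markov's inequality, the failure probability
is at most $4\exp(1-\frac12\log^2n)$.
\end{proof}

\begin{lemma}[Quadratic forms]\label{quad}
Let $m\le n$, and let $x_1,\dots,x_m$ be independent, with $\E x_b=0$,
$|x_b|\le n^{-\delta}$ and $\E|x_b|^2\le1/n$. Let $\beta>0$, and let $A$ be a
deterministic $m\times m$ matrix whose entries have modulus at most
$n^\delta\beta$ and whose rows and columns have Euclidean length at most
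$\sqrt n\,\beta$. Then with overwhelming probability
\[
\sum_{b,b'}x_bA_{bb'}\overline{x_{b'}}=\sum_bA_{bb}\E|x_b|^2+O(\beta\log^4n).
\]
\end{lemma}

\begin{proof}
The variables $A_{bb}(|x_b|^2-\E|x_b|^2)$ are bounded by $\beta$, and have
variance at most $n^{2\delta}\beta^2\E|x_b|^4\le\beta^2/n$. By Lemma \ref{bern},
their sum is $O(\beta\log^2n)$ with overwhelming probability.

Next put $L_b:=\sum_{b'<b}A_{bb'}\overline{x_{b'}}$. The summands are
independent, centred and bounded by $\beta$, and their variances add up to at
most $\beta^2$. The proof of Lemma \ref{bern} applies to such a sum as well,
because $\prod_{b'}(1+v_{b'}/\beta^2)\le e$ whenever $v_{b'}\ge 0$ and
$\sum_{b'}v_{b'}\le\beta^2$. So with overwhelming probability
$|L_b|\le B:=\beta\log^2n$ for all $b$. On this event
\[
\sum_{b'<b}x_bA_{bb'}\overline{x_{b'}}=\sum_bx_bL_b1_{|L_b|\le B}.
\]
The terms on the right are martingale differences, bounded by $B$ and with
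conditional variance at most $B^2/n$. By Lemma \ref{bern}, their sum is at most
$\beta\log^4n$ in modulus with overwhelming probability. The terms with $b'>b$
are treated in the same way, using the columns of $A$.
\end{proof}

\section{Delocalization}\label{sec-deloc}

\subsection{An approximate equation}

Define the partial traces
\[
m_1:=\frac1n\sum_{a\in I_1}R_{aa},\qquad m_2:=\frac1n\sum_{a\in I_2}R_{aa}.
\]

\begin{lemma}[Approximate equation]\label{approx}
Let $X$ be admissible, and let $\eta:=\Im z\ge n^{-1+\delta}$. With overwhelming
probability the following implication holds. If $\Gamma(z)\le n^{\delta/5}$ for
$X$ and for all its minors, then
\begin{equation}\label{entry}
R_{aa}(z+m_2)=-1+o(1)\quad(a\in I_1),\qquad
R_{aa}(z+m_1)=-1+o(1)\quad(a\in I_2),
\end{equation}
and hence
\begin{equation}\label{trace}
m_1(z+m_2)=-\frac{p_1}n+o(1),\qquad m_2(z+m_1)=-\frac{p_2}n+o(1).
\end{equation}
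\end{lemma}

\begin{proof}
By symmetry and the union bound, it is enough to prove \eqref{entry} for a given
$a\in I_1$. Only indices $b,b'\in I_2$ then contribute to \eqref{schur}, and the
variables $H_{ab}$ are independent of $X^{(a)}$. Condition on $X^{(a)}$; we may
assume that $\Gamma_{X^{(a)}}(z)\le n^{\delta/5}$. The entries of $R^{(a)}$ are
then at most $n^{\delta/5}$, and by \eqref{ward} its rows and columns have
squared length at most $n^{1-4\delta/5}$. So Lemma \ref{quad} applies with
$\beta=n^{-3\delta/10}$, and gives with overwhelming probability
\[
-\frac1{R_{aa}}=z+\sum_{b\in I_2}R^{(a)}_{bb}\,\E|H_{ab}|^2+O(n^{-\delta/4}).
\]
Replacing the variances by $1/n$ costs $O(n^{\delta/5}(n^{-\delta}+n^{-1}))$.
Replacing $R^{(a)}_{bb}$ by $R_{bb}$ afterwards costs at most
$1/(n\eta)\le n^{-\delta}$, by \eqref{minor}. Therefore
\[
-1/R_{aa}=z+m_2+O(n^{-\delta/4}).
\]
Multiplying by $R_{aa}=O(n^{\delta/5})$ gives \eqref{entry}, with error
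$O(n^{-\delta/20})$. Summing over $a$ gives \eqref{trace}.
\end{proof}

\subsection{Proof of Theorem \ref{deloc}}

Let $P(\alpha)$ be the assertion that, for every fixed $\rho$, the conclusion of
the theorem holds for all admissible matrices in the range
$\eta\ge n^{-\alpha}$. Since $\Gamma\le1/\eta$, the assertion $P(0)$ is true. We
show that $P(\alpha)$ implies $P(\alpha')$ whenever
$\alpha<\alpha'\le\min(\alpha+\delta/6,1-\delta)$. A bounded number of such steps
leads to $P(1-\delta)$, which is the theorem.

Let $z=E+\ii t$ with $n^{-\alpha'}\le t\le1$. Apply $P(\alpha)$ to $X$ and to
each of its minors at the point $E+\ii n^{\delta/6}t$. By Lemma \ref{gamma}(ii),
with overwhelming probability all these matrices satisfy
\[
\Gamma(z)\le n^{\delta/6}\log^2n\le n^{\delta/5}.
\]
So \eqref{entry} and \eqref{trace} hold with overwhelming probability.

Subtracting the two equations in \eqref{trace} gives $z(m_1-m_2)=O(1)$. As
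$|z|\ge\kappa$, we have $m_2=m_1+O(1)$. As $z=O(1)$, the first equation now gives
$|m_1|^2\ll|m_1|+1$. Hence $m_1$ and $m_2$ are both $O(1)$. Since
$p_1,p_2\ge\rho n$, a second look at \eqref{trace} shows that $|z+m_2|\gg1$ and
$|z+m_1|\gg1$. By \eqref{entry}, we conclude that
\[
\max_a|R_{aa}(E+\ii t)|=O(1)
\]
with overwhelming probability.

For $n^{-\alpha'}\le\eta\le1$, insert this into Lemma \ref{gamma}(iii). The sum
there has $O(\log n)$ terms, so $\Gamma(E+\ii\eta)=O(\log n)$ with overwhelming
probability. This proves $P(\alpha')$. \qed

\subsection{Proof of Proposition \ref{good}}

All the claims below hold with overwhelming probability. Let
$\eps p\le i\le(1-\eps)p$.

By Lemma \ref{quad}, with $A$ the identity and $\beta=n^{-\delta}$, each row of
$X$ has squared length at most $2$. Hence $\eps ps_i^2\le\sum_js_j^2\le2p$, and
so $s_i\le1/\kappa$.

For the lower bound take $z=\ii\kappa$. The hypothesis on $\Gamma$ in Lemma
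\ref{approx} is automatic here, so \eqref{trace} holds. The diagonal blocks of
$R$ are $z(XX^*-z^2)^{-1}$ and $z(X^*X-z^2)^{-1}$, which gives
\[
m_1=\frac{\sqrt{-1}}n\sum_{j=1}^p\frac\kappa{s_j^2+\kappa^2},\qquad
m_2=m_1+\ii\frac{n-p}{n\kappa}.
\]
Thus $|m_1|^2\le|m_1(z+m_2)|\le1+o(1)$, and
\[
\#\{j:s_j\le\kappa\}\le2\kappa n|m_1|\le4\kappa n<\eps p.
\]
It follows that $s_i>\kappa$.

Finally, apply Theorem \ref{deloc} with $\eta=n^{-1+\delta}$ at each point of a
$1/n$-net of $[\kappa,1/\kappa]$ of size $O(n)$. By Lemma \ref{gamma}(ii), we get
$\Gamma(E+\ii n^{-1+\delta})\le2\log^2n$ simultaneously for all $E$ in this
interval, and in particular for $E=s_i$. \qed

\section{Proof of Theorem \ref{main}}\label{sec-proof}

We treat the two cases together. In case (i) put $\delta:=\tau/26$ and
$\Delta:=n^{-\tau}$. In case (ii) put $\delta:=\min(\tau,c_1)/26$ and
$\Delta:=1$. Let
\[
D:=\max_{1\le j\le5}\sup|\nabla^jG|,\qquad
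f(X):=G(\Lambda_{i_1}(X),\dots,\Lambda_{i_k}(X)).
\]
By Proposition \ref{smooth} and the chain rule, for $1\le r\le5$ we have
\begin{equation}\label{fder}
|\partial^rf(X)|\ll Dn^{25\delta}\ \text{ if $X$ is good},\qquad
|\partial^rf(X)|\ll Dn^{15}\ \text{ for all $X$}.
\end{equation}

\subsection{Truncation}

Let $\xi=\zeta_{ab}/\sqrt n$ be an entry of $M/\sqrt n$, and let
$T:=n^{-\tau}/2$. The choice of $\tau$ gives $C_0(\frac12-\tau)=2+\tau$. Hence
\begin{equation}\label{tail}
\E|\xi|^r1_{|\xi|>T}\le T^{r-C_0}\E|\xi|^{C_0}\ll n^{-2-\tau}
\qquad(0\le r\le4).
\end{equation}
Let $X$ be the matrix with entries
\[
x_{ab}:=\xi1_{|\xi|\le T}-\E(\xi1_{|\xi|\le T}).
\]
By \eqref{tail}, the subtracted mean is $O(n^{-2-\tau})$, and the mixed moments
of $x_{ab}$ up to order $4$ differ from those of $\xi$ by $O(n^{-2-\tau})$. Also
$|x_{ab}|\le n^{-\tau}$ and $\E|x_{ab}|^2\le1/n$. In particular $X$ is admissible
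with $\rho=y/2$, and none of its entries has exceptional variance. Moreover
\begin{equation}\label{fifth}
\E|x_{ab}|^4\ll n^{-2},\qquad \E|x_{ab}|^5\ll n^{-2-\tau}.
\end{equation}

By \eqref{tail} with $r=0$ and Proposition \ref{good}, outside an event of
probability $O(n^{-\tau})$ no entry of $M/\sqrt n$ exceeds $T$ in modulus, and
$X$ is good. In that case $\|M/\sqrt n-X\|_F\ll n^{-1-\tau}$. Weyl's inequality,
the bound $s_i(X)\le1/\kappa$ and Proposition \ref{smooth}(i) then give
\[
n\lambda_i(W)=ns_i(X)^2+O(n^{-\tau})=\Lambda_i(X)+O(n^{-\delta})
\]
for $i=i_1,\dots,i_k$. Therefore
\begin{equation}\label{reduce}
|\E G(n\lambda_{i_1}(W),\dots,n\lambda_{i_k}(W))-\E f(X)|
\ll Dn^{-\delta}+n^{-\tau}\sup|G|.
\end{equation}
The same holds for the matrix $X'$ obtained from $M'$. In both cases of the
theorem, the mixed moments of $x_{ab}$ and $x'_{ab}$ up to order $4$ differ by
$O(\Delta n^{-2})$.

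\subsection{Exchanging the entries}

Take $X$ and $X'$ to be independent, and turn $X$ into $X'$ one entry at a time.
Consider the step at which an entry $x$ is replaced by $x'$. Let $Y(w)$ be the
current matrix with $w\in\C$ in that position, and put $g(w):=f(Y(w))$. The
random function $g$ is independent of $x$ and $x'$. By Taylor's formula on
$\C=\R^2$,
\[
g(x)=\sum_{u+v\le4}\frac{\partial_1^u\partial_2^vg(0)}{u!\,v!}(\Re x)^u(\Im x)^v
+O\Bigl(|x|^5\int_0^1|\nabla^5g(tx)|\,dt\Bigr).
\]

For each $t\in[0,1]$ the matrix $Y(tx)$ is admissible, with $tx$ as the
exceptional entry. So it is good with overwhelming probability, uniformly in $t$.
By \eqref{fder} and \eqref{fifth},
\[
\E|x|^5|\nabla^5g(tx)|\ll Dn^{25\delta}\E|x|^5+Dn^{15}\,
\P(Y(tx)\text{ is not good})\ll Dn^{25\delta-2-\tau}.
\]
In the same way, taking $t=0$, we get $\E|\nabla^rg(0)|\ll Dn^{25\delta}$ for
$1\le r\le4$.

Now expand $g(x')$ likewise, take expectations, and subtract. The constant terms
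cancel. By independence, every other term of the Taylor polynomial contributes
the expectation of a derivative of $g$ at $0$ times a difference of mixed
moments. Thus
\[
|\E g(x)-\E g(x')|\ll Dn^{25\delta}\Delta n^{-2}.
\]
There are at most $n^2$ steps. Together with \eqref{reduce}, this shows that the
left-hand side of \eqref{goal} is
\[
O\bigl(Dn^{-\delta}+D\Delta n^{25\delta}+n^{-\tau}\sup|G|\bigr).
\]

In case (i) we have $D,\sup|G|\le n^{c_0}$ and $\Delta=n^{-26\delta}$, so this is
$O(n^{c_0-\delta})$; and $\delta>2c_0$. In case (ii) we have $\sup|G|\le1$ and
$D\le n^{-c_1}\le n^{-26\delta}$, so it is $O(n^{-\delta})$; and $\delta>c_0$.
Either way \eqref{goal} holds for large $n$. \qed

\section{Proof of Proposition \ref{smooth}}\label{sec-smooth}

\subsection{The construction}

Introduce two scales, both below the mean spacing:
\[
\ell:=n^{-1-\delta},\qquad \eta:=n^{-1-3\delta}.
\]
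Let $\theta(t):=\frac12+\frac1\pi\arctan t$. This function increases from $0$ to
$1$, and
\begin{equation}\label{theta}
\theta(-t)=1-\theta(t)\le1/t\qquad(t>0).
\end{equation}
For a $p\times n$ matrix $X$ and real $E$, define the smoothed counting function
\[
F(E)=F_X(E):=\sum_{j=1}^N\theta\Bigl(\frac{E-\mu_j}\eta\Bigr).
\]
Fix a smooth function $\phi:\R\to[0,1]$ that equals $1$ on $(-\infty,-3/4]$ and
$0$ on $[-1/4,\infty)$. With $\kappa$ as in Definition \ref{good-def}, we set
\begin{equation}\label{Lambda}
\Lambda_i(X):=n\int_0^{2/\kappa}\phi\bigl(F_X(E)-n-i\bigr)\,2E\,dE.
\end{equation}
If $F$ were the exact counting function of $H$ and $s_i\le2/\kappa$, this would
be exactly $ns_i^2$.

Put $z:=E+\ii\eta$. Then $-\pi F_X(E)=\sum_j\arg(\mu_j-z)$ is a continuous branch
of the argument of $\det(H-z)$, which is a nowhere vanishing polynomial in $E$
and the real and imaginary parts of the entries of $X$. Hence $F$ is smooth in
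$(X,E)$, and $\Lambda_i$ is smooth in $X$. Furthermore
\[
\partial F=-\frac1\pi\Im\tr(RV),\qquad \partial R=-RVR,
\]
where $V=\partial H$ is a constant matrix with just two nonzero entries, both of
modulus $1$. It follows that $\partial^rF$ is a linear combination of $O(1)$
terms $\Im\tr(RV_1\cdots RV_r)$ with bounded coefficients. By Lemma
\ref{gamma}(i), each such term is at most $(2\Gamma(z))^r$ in modulus. The chain
rule now gives
\begin{equation}\label{integrand}
\bigl|\partial^r\phi(F_X(E)-n-i)\bigr|\ll\Gamma_X(E+\ii\eta)^r\qquad(1\le r\le5).
\end{equation}
Since $\Gamma\le1/\eta\le n^2$, this proves (iii).

\subsection{Localization of the integrand}

Suppose now that $X$ is good. By Lemma \ref{gamma}(i) and (ii), and since
$N\le2n$,
\[
S:=\sum_{j=1}^N\frac\eta{\ell+|\mu_j-s_i|}
\le\eta N\,\Gamma(s_i+\ii\ell)
\le2\eta n\cdot n^{2\delta}\cdot2\log^2n\le\frac14.
\]
Recall that $s_i=\mu_{n+i}$. If $E\ge s_i+\ell$, then
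$E-\mu_j\ge\ell+|\mu_j-s_i|$ for all $j\le n+i$. Keeping only these terms of $F$
and using \eqref{theta}, we obtain
\[
F(E)\ge n+i-S\ge n+i-\tfrac14.
\]
If $E\le s_i-\ell$, then $\mu_j-E\ge\ell+|\mu_j-s_i|$ for all $j\ge n+i$. Using
\eqref{theta} for these terms and bounding the others by $1$, we obtain
\[
F(E)\le n+i-1+S\le n+i-\tfrac34.
\]

Thus the cutoff in \eqref{Lambda} equals $1$ for $E\le s_i-\ell$ and $0$ for
$E\ge s_i+\ell$. As $\kappa\le s_i\le1/\kappa$, it follows that
\[
n(s_i-\ell)^2\le\Lambda_i(X)\le n(s_i+\ell)^2.
\]
Since $n\ell=n^{-\delta}$, this proves (i).

All derivatives of $\phi$ vanish outside $(-3/4,-1/4)$. So the same two
inequalities for $F$ show that the left-hand side of \eqref{integrand} is zero
unless $|E-s_i|<\ell$. For such $E$, Lemma \ref{gamma}(ii) and the goodness of
$X$ give
\[
\Gamma(E+\ii\eta)\ll n^{4\delta}\,\Gamma(s_i+\ii n^{-1+\delta})\ll n^{5\delta}.
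\]
Differentiating \eqref{Lambda} under the integral sign, we conclude that
\[
|\partial^r\Lambda_i(X)|\ll n\ell\cdot n^{5\delta r}\le n^{5\delta r}.
\]
This is (ii), and the proof of Proposition \ref{smooth}, and with it that of
Theorem \ref{main}, is complete. \qed

\begin{remark}
The bound $S\le1/4$ allows several eigenvalues to lie within $\ell$ of $s_i$, or
to coincide with it. This is why no lower bound on gaps is needed, and why
discrete ensembles require no approximation by continuous ones. The gap theorem
and the eigenvalue concentration theorem of \cite{TVcov} are bypassed rather than
reproved.
\end{remark}

\end{document}
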